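# A one-page proof of Terwilliger's bidiagonal characterization of $U_q(\mathfrak{sl}_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terwilliger proved that three linear maps acting bidiagonally on one another's eigenbases, in a cyclic pattern, are up to affine changes the equitable generators of $U_q(\mathfrak{sl}_2)$ or $\mathfrak{sl}_2$ on an irreducible module. His proof rests on Funk-Neubauer's classification of bidiagonal pairs. We give a short self-contained proof, whose main step is the division of a quadratic polynomial by a linear one.

## 1. The theorem

Let $\mathbb F$ be a field and $V$ a vector space over $\mathbb F$ of dimension $d+1$, where $d\ge0$. Rows and columns are indexed by $0,\dots,d$.

A matrix is *lower bidiagonal* if it vanishes outside the diagonal and subdiagonal, and all its subdiagonal entries are nonzero. It is *upper bidiagonal* if its transpose is lower bidiagonal. For $b\neq0$, a sequence $\alpha_0,\dots,\alpha_d$ is *$b$-recurrent* if consecutive terms differ and
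$$\alpha_{i+1}-\alpha_i=b(\alpha_i-\alpha_{i-1})\qquad(0<i<d).$$
These equations say that $\alpha_{i+1}-b\alpha_i$ is independent of $i$.

For $q\ne0$ with $q^2\ne1$, the equitable presentation [ITW] of $U_q(\mathfrak{sl}_2)$ has generators $x,y^{\pm1},z$ and relations $yy^{-1}=y^{-1}y=1$ and
$$qxy-q^{-1}yx=qyz-q^{-1}zy=qzx-q^{-1}xz=q-q^{-1}.\tag{1}$$
If $\operatorname{char}\mathbb F\neq2$, the Lie algebra $\mathfrak{sl}_2$ has the equitable basis $x,y,z$, with
$$[x,y]=2x+2y,\qquad [y,z]=2y+2z,\qquad [z,x]=2z+2x.\tag{2}$$

**Theorem.** *Let $X,Y,Z\in\operatorname{End}(V)$, and suppose that $V$ has three bases in which their matrices are as follows.*

| | $X$ | $Y$ | $Z$ |
|---|---|---|---|
| basis 1 | $\operatorname{diag}(x_0,\dots,x_d)$ | lower bidiagonal | upper bidiagonal |
| basis 2 | upper bidiagonal | $\operatorname{diag}(y_0,\dots,y_d)$ | lower bidiagonal |
| basis 3 | lower bidiagonal | upper bidiagonal | $\operatorname{diag}(z_0,\dots,z_d)$ |

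*Then there is $b\ne0$ in $\mathbb F$ such that $(x_i)$, $(y_i)$, $(z_i)$ are all $b$-recurrent. For any such $b$ the following hold.*

*(i) If $b\ne1$ and $q\in\mathbb F$ satisfies $b=q^{-2}$, then $V$ has an irreducible $U_q(\mathfrak{sl}_2)$-module structure in which*
$$x\in\mathbb FX+\mathbb FI,\qquad y\in\mathbb FY+\mathbb FI,\qquad z\in\mathbb FZ+\mathbb FI.\tag{3}$$

*(ii) If $b=1$ and $\operatorname{char}\mathbb F\ne2$, then $V$ has an irreducible $\mathfrak{sl}_2$-module structure in which (3) holds.*

For $\mathbb F$ algebraically closed of characteristic $0$, this is [T, Theorem 18.3], the characterization in which Terwilliger's paper culminates.

### Previous proofs

Terwilliger observes that any two of $X,Y,Z$ form a bidiagonal pair, and then quotes the two substantial steps from Funk-Neubauer. The recurrence comes from the classification of bidiagonal pairs [F1, Theorem 5.1], and the relations (1), (2) come from [F1, Lemma 8.1]. The required part of that theory is developed in [F1, §§6–9]. It passes through a refinement of the eigenspace decompositions and the "fundamental bidiagonal relation" [F1, Theorem 5.3].

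This is the simplest published proof that I know. Funk-Neubauer later extended the result to eigenspaces of higher dimension [F2, Theorems 4.6 and 4.9]. Both that paper and its sequel [F3] again take the recurrence from [F1, Theorem 5.1]. In related work, Terwilliger and Žitnik prove the fundamental relation for circular bidiagonal pairs [TZ, Proposition 4.24], and Weng's slides [W] report on joint work with Terwilliger on bidiagonal triples.

### What is new

The contribution is the proof in Sections 2 and 3. It uses no classification, no representation theory and no result from the papers above.

We obtain the recurrence first and directly. Regard $V$ as the space of functions on the grid $y_0,\dots,y_d$. Then $XY-YX$ is a weighted shift which raises the degree of a polynomial by at most one. Applying it to the two polynomials $1$ and $t$ forces $y_{i+1}=by_i+c$. The algebra relations then follow by comparing matrix entries.

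The quantum and Lie cases are treated together. The proof needs neither algebraic closure nor characteristic $0$, and it allows $q$ to be a root of unity.

The idea of testing a difference operator on polynomials of low degree is borrowed from Bochner-type theorems; see Vinet and Zhedanov [VZ1, VZ2]. Relation (4) below is Funk-Neubauer's fundamental relation, which we prove afresh. The affine normalization in Section 3 is the one used in [T].

## 2. A lemma on two maps

**Lemma.** *Let $d\ge1$ and $X,Y\in\operatorname{End}(V)$. Suppose that*

- *in a basis $u_0,\dots,u_d$, we have $X=\operatorname{diag}(x_i)$ and $Y$ is lower bidiagonal;*
- *in a basis $v_0,\dots,v_d$, we have $Y=\operatorname{diag}(y_i)$ and $X$ is upper bidiagonal.*

*Then the following hold.*

*(a) The $x_i$ are distinct, the $y_i$ are distinct, and $\mathbb Fu_d=\mathbb Fv_0$.*

*(b) There are $b,c\in\mathbb F$ with $y_{i+1}=by_i+c$ for $0\le i<d$.*

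*(c) For any such $b,c$ there are $a,e\in\mathbb F$ with $x_{i+1}=bx_i+a$ for $0\le i<d$ and*
$$XY-bYX=cX+aY+eI.\tag{4}$$

**Proof.** Put $u=u_0$ and $W_k=\operatorname{span}\{u_i:i\le k\}$. The first hypothesis gives
$$XW_k\subseteq W_k,\qquad YW_k\subseteq W_{k+1},\qquad W_k=\{p(Y)u:\ p\in\mathbb F[t],\ \deg p\le k\}.$$

Write $u=\sum s_iv_i$. The vectors $u,Yu,\dots,Y^du$ form a basis, so their coordinate matrix $(s_iy_i^{\,j})$ is invertible. Hence the $s_i$ are nonzero and the $y_i$ are distinct. Rescale the $v_i$ so that $u=\sum v_i$. Writing $f(i)$ for the $v_i$-coordinate of $f\in V$, we obtain
$$f\in W_k\iff\text{there is a polynomial }p\text{ of degree}\le k\text{ with }f(i)=p(y_i)\text{ for all }i.\tag{5}$$

(a) The hypotheses are preserved if we interchange $X$ with $Y$, interchange the two bases, and reverse both. So the $x_i$ are distinct too.

Let $C=XY-YX$. In the basis $(u_i)$ its entries are $(x_i-x_j)Y_{ij}$, which are nonzero exactly on the subdiagonal. In the basis $(v_i)$ its entries are $(y_j-y_i)X_{ij}$, which are nonzero exactly on the superdiagonal. Hence $\mathbb Fu_d=\ker C=\mathbb Fv_0$.

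(b) We have just seen that there are scalars $m_i\neq0$ such that, for all $f\in V$,
$$(Cf)(i)=m_if(i+1)\quad(i<d),\qquad (Cf)(d)=0.$$
Now $Cu\in W_1$ and $CYu\in W_2$. By (5) there are polynomials $p,r$ with $\deg p\le1$ and $\deg r\le2$ such that
$$p(y_i)=m_i,\quad r(y_i)=m_iy_{i+1}\quad(i<d),\qquad p(y_d)=r(y_d)=0.$$
Thus $p$ is a nonzero scalar multiple of $t-y_d$, so it divides $r$. Write $r=(bt+c)p$. Evaluating at $y_i$ and cancelling $m_i$ gives $y_{i+1}=by_i+c$.

(c) Let $D=XY-bYX-cX$. In the basis $(v_i)$ its entries are $(y_j-by_i-c)X_{ij}$, so $D$ is diagonal in that basis. Its diagonal entries are therefore the coordinates of $Du$. Since $Du\in W_1$, by (5) they equal $ay_i+e$ for some $a,e$. So $D=aY+eI$, which is (4).

Finally, in the basis $(u_i)$ the $(i+1,i)$ entry of (4) reads $(x_{i+1}-bx_i)Y_{i+1,i}=aY_{i+1,i}$. Cancel $Y_{i+1,i}\ne0$. ∎

## 3. Proof of the theorem

If $d=0$, every $b\ne0$ works. Let $x,y,z$ all act as $1$ in case (i) and as $0$ in case (ii).

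Now let $d\ge1$. The Lemma applies to each of the ordered pairs $(X,Y)$, $(Y,Z)$, $(Z,X)$.

**The recurrence.** By (a), each of the three sequences has distinct terms. Parts (b) and (c) for $(X,Y)$ give $b$ such that $y_{i+1}-by_i$ and $x_{i+1}-bx_i$ are independent of $i$. Part (c) for $(Z,X)$ gives the same for $z_{i+1}-bz_i$. If $d\geq2$, then $b\neq0$ because $y_1\ne y_2$. If $d=1$, every $b$ works and we take a nonzero one.

**The relations.** Fix any $b$ for which the three sequences are $b$-recurrent. Put
$$\theta_i=q^{d-2i},\quad c=0\quad\text{in case (i)};\qquad\qquad \theta_i=2i-d,\quad c=2\quad\text{in case (ii)}.$$
In both cases $\theta_0\ne\theta_1$ and $\theta_{i+1}=b\theta_i+c$.

Choose $\lambda\ne0$ and $\mu$ with $\lambda x_i+\mu=\theta_i$ for $i=0,1$. By the recurrence, this holds for all $i$. Replace $X$ by $\lambda X+\mu I$, and adjust $Y$ and $Z$ likewise. This preserves the matrix shapes in the table and the spaces in (3). So we may assume $x_i=y_i=z_i=\theta_i$.

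Part (c) now holds with $a=c$, and gives
$$XY-bYX=c(X+Y)+eI.$$
By (a), there is a common eigenvector on which $X$ acts as $\theta_d$ and $Y$ as $\theta_0$. Hence
$$e=(1-b)\theta_0\theta_d-c(\theta_0+\theta_d).$$
In case (i), $e=1-q^{-2}$, so $qXY-q^{-1}YX=(q-q^{-1})I$. In case (ii), $e=0$, so $[X,Y]=2X+2Y$.

The same argument applies to $(Y,Z)$ and $(Z,X)$. Thus $X,Y,Z$ satisfy (1) in case (i) and (2) in case (ii). In case (i), $Y$ is invertible because every $\theta_i$ is nonzero. Letting $x,y,z$ act as $X,Y,Z$ therefore defines a module structure satisfying (3).

**Irreducibility.** In basis 1, $X$ is diagonal with distinct entries, so a nonzero submodule contains a vector of that basis. Applying $Y$ repeatedly shows that it contains all later basis vectors. Applying $Z$ repeatedly shows that it contains all earlier ones. So it equals $V$. ∎

## 4. Two complements

Nothing in this section is needed for the theorem.

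### 4.1. The converse and the explicit matrices

The earlier sections of [T] go in the opposite direction and describe a given irreducible module. The Lemma also gives the matrices at the centre of that description.

Let $\theta_i=q^{d-2i}$ and $K=\operatorname{diag}(\theta_i)$, with $q$ not a root of unity. Let $E$ be the upper bidiagonal matrix with diagonal $K^{-1}$ and all row sums $q^d$. Let $L$ be the lower bidiagonal matrix with diagonal $K^{-1}$ and all row sums $q^{-d}$.

**Proposition 1.** *Let $V$ be an irreducible $U_q(\mathfrak{sl}_2)$-module of type 1, meaning that $y$ has eigenvalues $\theta_0,\dots,\theta_d$. Then each of the triples $(x,y,z)$, $(y,z,x)$, $(z,x,y)$ is represented by $(E,K,L)$ in some basis.*

**Proof.** Let $X,Y,Z$ be the actions of $x,y,z$, and choose a basis with $Yv_i=\theta_iv_i$. In this basis the first two relations in (1) read
$$(q\theta_j-q^{-1}\theta_i)X_{ij}=(q-q^{-1})\delta_{ij}=(q\theta_i-q^{-1}\theta_j)Z_{ij}.$$
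So $X$ and $Z$ have diagonal $K^{-1}$. Their other nonzero entries lie on the superdiagonal and the subdiagonal, respectively. If $X_{i,i+1}=0$, then $v_{i+1},\dots,v_d$ span a submodule. If $Z_{i+1,i}=0$, then $v_0,\dots,v_i$ do. By irreducibility, both matrices are bidiagonal. This settles $d=0$, so let $d\ge1$.

The eigenvalues of $X$ and of $Z$ are $\theta_i^{-1}=\theta_{d-i}$, so we may repeat the argument cyclically. This gives three bases as in the Theorem, with $x_i=y_i=z_i=\theta_i$.

By part (a) of the Lemma for $(Z,X)$, the first vector $u$ of basis 1 satisfies $Xu=q^du$ and $Zu=q^{-d}u$. Rescale the $v_i$ so that $u=\sum v_i$, as in the proof of the Lemma. These two equations then give the required row sums. The other two triples are treated in the same way. ∎

This gives the matrices for the three "row" bases in the twelve-basis table of [T, §10]. The other nine bases are defined from row bases by reversal and duality. The map carrying the basis for $(z,x,y)$ to the basis for $(x,y,z)$ conjugates $x\mapsto y\mapsto z\mapsto x$, so it is a rotator in the sense of [T].

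### 4.2. Eigenspaces of higher dimension

The Lemma assumes one-dimensional eigenspaces, whereas [F1] does not. With one standard fact about nilpotent maps, the Lemma yields the fundamental relation in the generality of [F1, Theorem 5.3].

The fact is [D, Proposition 1.6.1]. For a nilpotent map $C$ on $V$, there is a unique finite increasing filtration $(M_k)_{k\in\mathbb Z}$ of $V$ such that $CM_k\subseteq M_{k-2}$ and $C^k$ induces a bijection $M_k/M_{k-1}\to M_{-k}/M_{-k-1}$ for all $k\ge0$.

In this subsection $\dim V$ is any positive integer.

**Proposition 2.** *Let $X$ and $Y$ be diagonalizable, with eigenspaces $U_0,\dots,U_d$ and $V_0,\dots,V_d$ and corresponding eigenvalues $x_i$ and $y_i$, where $d\ge1$. Put $C=XY-YX$ and $U_{d+1}=V_{-1}=0$. Suppose that*

- *$YU_i\subseteq U_i+U_{i+1}$ and $XV_i\subseteq V_i+V_{i-1}$ for $0\le i\le d$;*
- *$C^{d-2i}$ restricts to bijections $U_i\to U_{d-i}$ and $V_{d-i}\to V_i$ for $0\le i\le d/2$.*

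*Then there are $a,b,c,e$ with $b\ne0$ such that (4) holds, and $x_{i+1}=bx_i+a$ and $y_{i+1}=by_i+c$ for $0\le i<d$.*

**Proof.** We have $CU_i\subseteq U_{i+1}$ and $CV_i\subseteq V_{i-1}$. Give $U_i$ weight $d-2i$ and $V_i$ weight $2i-d$. In either decomposition, the sums of the components of weight at most $k$ form a filtration as above. By uniqueness,
$$U_i+\dots+U_d=V_0+\dots+V_{d-i}.$$
Thus $Y-y_{d-i}I$ maps $U_i$ into $U_{i+1}+\dots+U_d$, and hence into $U_{i+1}$. It follows that $C=(x_{i+1}-x_i)(Y-y_{d-i}I)$ on $U_i$ for $i<d$.

Take $0\ne u\in U_0$. The vectors $u_i=C^iu\in U_i$, for $0\le i\le d$, are nonzero and span a subspace $W$ invariant under $X$ and $Y$. In this basis of $W$, the map $X$ is diagonal and $Y$ is lower bidiagonal with diagonal $y_d,\dots,y_0$. So $W$ also has a basis of vectors $v_i\in V_i$. In that basis $X$ is upper bidiagonal, since a zero superdiagonal entry would force $C^dW=0$.

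The Lemma now gives the two recurrences, and relation (4) on $W$. As in Section 3, we may take $b\ne0$.

Let $G=XY-bYX-cX-aY-eI$. For $w\in U_i$, write $Yw=y_{d-i}w+w'$ with $w'\in U_{i+1}$. The terms in $w'$ cancel from $Gw$ by the recurrence for $(x_i)$, leaving
$$Gw=\big((1-b)x_iy_{d-i}-cx_i-ay_{d-i}-e\big)w.$$
This scalar is zero because $Gu_i=0$. Hence $G=0$. ∎
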